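# An elementary proof of joint asymptotics for partially linear semi-nonparametric regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a generalized partially linear model fitted by penalized likelihood or quasi-likelihood, the Euclidean estimator and the functional estimator at a point are jointly asymptotically normal and asymptotically independent. This is a theorem of Cheng and Shang [*Ann. Statist.* **43** (2015) 1351–1390], whose proof rests on empirical process theory. We give a short proof that uses one variance calculation, concavity and the central limit theorem. It needs weaker moment and smoothness conditions, allows a wider range of smoothing parameters, and derives the rate of convergence that the original theorem assumes. The accompanying Wilks phenomenon follows by an orthogonal projection.

## 1. Introduction

A partially linear regression model has two unknowns, a vector $\theta$ and a smooth function $g$, which enter through the index $X^T\theta+g(Z)$. When both are of interest, inference requires the joint law of estimators that converge at different rates. For smoothing splines, Mammen and van de Geer [8] obtained the limit law of $\widehat\theta$, and Shang and Cheng [10] obtained that of $\widehat g(z_0)$ when there is no linear part. Cheng and Shang [5, Theorem 3.1] found the joint limit and showed that its two components are independent.

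The proof in [5] begins with explicit formulas for the evaluation and penalty operators on the product space. A concentration inequality for an empirical process then gives a Bahadur representation. Finally, a limit theorem is proved around a biased center, and the bias and the cross-covariance are removed. Zhao, Cheng and Liu [16] follow this route for kernel ridge regression, again with entropy bounds. Chao, Volgushev and Cheng [3] prove an analogue for series quantile regression. Tuo and Zou [15] treat linear functionals of kernel ridge regression under weak conditions, using the closed form of the least squares estimator. We know of no later proof that covers the general criterion of [5].

Our proof rests on two observations. First, the only uniform approximation needed concerns the empirical Hessian, which is a *bilinear* form. Its norm is bounded by the root of the sum of its squared entries, and the mean of that sum is a sum of variances. No entropy bound, truncation or exponential inequality is required. Second, the operators on the product space need not be computed. Pairing the estimation error with one explicit family of directions gives the joint limit directly, and the independence is visible in the variance.

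The tools are not new. The inner product, the functions $K_z$, $A$ and $W_\lambda g_0$ below, and the form of the Bahadur representation come from [5, 10]. Linearization of penalized likelihood in Hilbert norms goes back to Cox and O'Sullivan [6]. Hilbert–Schmidt bounds for empirical operators are standard in learning theory [2, 12], and localization by convexity is classical [7]. Marteau-Ferey et al. [9] combine Hessian concentration with localization to obtain risk bounds, and Spokoiny [13] derives Fisher and Wilks expansions for penalized estimators from local quadratic approximation. Testing against a Riesz representer is the method of [4, 11]. What we add is that these devices prove the whole theorem in a few steps, under weaker hypotheses. No result of [5] or its supplement is used.

Section 2 contains the assumptions and the Bahadur representation. The joint limit is stated in Section 3 and the likelihood ratio limit in Section 4. Section 5 compares the conditions in two models, and Section 6 notes what is left open. All proofs are in the Appendix, where Sections A.1–A.3 form the complete proof of the main theorem.

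## 2. Preliminaries

### 2.1. Notation and model assumptions

We observe $n$ independent copies of $T=(Y,X,Z)$, with covariates $U=(X,Z)\in[0,1]^p\times[0,1]$. The density of $Z$ is bounded away from zero and infinity. Write $P$ for expectation under the law of $T$ and $P_n$ for the sample average.

For $m>1/2$, let $H^m$ be the Sobolev space of order $m$ on $[0,1]$, or its periodic subspace, and let $J(g,w)=\int_0^1g^{(m)}w^{(m)}$. An element $f=(\theta,g)$ of $\mathcal H=\mathbb R^p\times H^m$ is identified with the function $f(x,z)=x^T\theta+g(z)$. The true parameter is $f_0=(\theta_0,g_0)\in\mathcal H$. Given a log-likelihood or quasi-likelihood $\ell(y;a)$, the estimator $\widehat f=(\widehat\theta,\widehat g)$ maximizes
$$
\ell_{n,\lambda}(f)=P_n\,\ell(Y;f(U))-\frac\lambda2J(g,g)
$$
over $\mathcal H$. Put
$$
h=\lambda^{1/(2m)}\le1,\qquad r_n=(nh)^{-1/2}+h^m .
$$
Primes on $\ell$ denote derivatives in $a$. Constants $C$ do not depend on $n$ or $\lambda$.

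**Assumption A1.**

(a) The function $\ell(y;\cdot)$ is concave and three times continuously differentiable. For some open interval $\mathcal I$ containing the compact range of $f_0$, the variables
$$
\omega_0=-\ell''(Y;f_0(U)),\qquad L=\sup_{a\in\mathcal I}|\ell'''(Y;a)|
$$
are square integrable, and $C_\ell=\operatorname{ess\,sup}E(L\mid U)<\infty$.

(b) The information $I(U)=E(\omega_0\mid U)$ satisfies $C_2^{-1}\le I(U)\le C_2$ a.s. for some constant $C_2$.

(c) The score $\epsilon=\ell'(Y;f_0(U))$ satisfies $E(\epsilon\mid U)=0$, $E(\epsilon^2\mid U)=I(U)$ and $E\epsilon^4<\infty$.

Define
$$
B(Z)=E\{I(U)\mid Z\},\qquad G(Z)=\frac{E\{I(U)X\mid Z\}}{B(Z)},\qquad V(g,w)=E\{B(Z)g(Z)w(Z)\}.
$$
The components $G_1,\dots,G_p$ of $G$ take values in $[0,1]$. As usual, $H^m$ is a reproducing kernel Hilbert space under $\langle g,w\rangle_1=V(g,w)+\lambda J(g,w)$. Its kernel is denoted by $K$, and $K_z=K(z,\cdot)$.

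**Assumption A2.** There are uniformly bounded functions $h_\nu\in H^m$ and numbers $\gamma_\nu\asymp\nu^{2m}$, $\nu=0,1,\dots$, with $V(h_\mu,h_\nu)=\delta_{\mu\nu}$ and $J(h_\mu,h_\nu)=\gamma_\nu\delta_{\mu\nu}$. Every $g\in H^m$ equals $\sum_\nu V(g,h_\nu)h_\nu$ in the norm $\|\cdot\|_1$.

**Assumption A3.** The matrix $\Omega=E\{I(U)(X-G(Z))(X-G(Z))^T\}$ is positive definite.

These are Assumptions A1–A3 of [5], except that A1(a) there asks for bounded conditional exponential moments of $L$ and of $\sup_{a\in\mathcal I}|\ell''(Y;a)|$, which is stronger. Assumption A4 of [5], a rate of convergence for $\widehat f$, is not imposed here. Assumptions A1–A3 are in force throughout.

### 2.2. The partially linear Hilbert space

For $f=(\theta,g)$ and $v=(t,w)$ in $\mathcal H$, set
$$
\langle f,v\rangle=P(Ifv)+\lambda J(g,w),\qquad \|f\|^2=\langle f,f\rangle .
$$
Write $f(U)=(X-G(Z))^T\theta+(G^T\theta+g)(Z)$. Since $E\{I(U)(X-G(Z))\mid Z\}=0$, the cross terms vanish, and
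$$
P(Ifv)=\theta^T\Omega t+V(G^T\theta+g,\;G^Tt+w). \tag{2.1}
$$

**Lemma 2.1.** *The space $\mathcal H$ is a separable Hilbert space under $\langle\cdot,\cdot\rangle$. Moreover, $\sup_zK(z,z)\le C/h$, and*
$$
\|f\|_{\sup}\le\kappa\|f\|\quad\text{for all } f\in\mathcal H,\qquad\text{where }\kappa=Ch^{-1/2}.
$$

Let $A=(A_1,\dots,A_p)^T$ and $W_\lambda g_0$ be the Riesz representers in $H^m$ defined by
$$
\langle A_k,w\rangle_1=V(G_k,w),\qquad \langle W_\lambda g_0,w\rangle_1=\lambda J(g_0,w)\qquad(w\in H^m).
$$
In particular, $A(z)=V(G,K_z)$ and $(W_\lambda g_0)(z)=\lambda J(g_0,K_z)$. Let $\Sigma_\lambda$ be the matrix with entries $V(G_j,G_k-A_k)$. It is symmetric because $V(G_j,A_k)=\langle A_j,A_k\rangle_1$. Put $\Omega_\lambda=\Omega+\Sigma_\lambda$.

Fix $z_0\in[0,1]$. The directions that we shall use are
$$
v_{t,s}=(t,\;sK_{z_0}-t^TA)\in\mathcal H,\qquad t\in\mathbb R^p,\ s\in\mathbb R .
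$$

**Proposition 2.2.** *For every $f=(\theta,g)\in\mathcal H$,*
$$
\langle f,v_{t,s}\rangle=t^T\Omega_\lambda\theta+s\{A(z_0)^T\theta+g(z_0)\}. \tag{2.2}
$$
*In particular, $\|v_{t,s}\|^2=t^T\Omega_\lambda t+s^2K(z_0,z_0)$.*

### 2.3. Joint Bahadur representation

Let $S\in\mathcal H$ be the gradient of $\ell_{n,\lambda}$ at $f_0$, so that
$$
\langle S,v\rangle=P_n(\epsilon v)-\lambda J(g_0,w),\qquad v=(t,w). \tag{2.3}
$$
The main theorem uses the next result with $\mathcal M=\mathcal H$. Proper subspaces are needed only in Section 4.

**Theorem 2.3 (Joint Bahadur representation).** *Let $h\to0$ and $nh^2\to\infty$. Let $\mathcal M$ be a closed subspace of $\mathcal H$, with orthogonal projection $\Pi$. With probability tending to one, $\ell_{n,\lambda}$ has a unique maximizer $\widehat f_{\mathcal M}$ on $f_0+\mathcal M$. It satisfies $\|\widehat f_{\mathcal M}-f_0\|=O_P(r_n)$ and*
$$
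\|\widehat f_{\mathcal M}-f_0-\Pi S\|=O_P\big(n^{-1/2}h^{-1}r_n+C_\ell h^{-1/2}r_n^2\big). \tag{2.4}
$$

The first bound is Assumption A4 of [5], which therefore holds as soon as $h\to0$ and $nh^2\to\infty$.

## 3. Joint limit distribution

**Theorem 3.1 (Joint limit distribution).** *Assume A1–A3. Suppose that, for some $b\in(0,1]$,*
$$
\sum_\nu|V(G_k,h_\nu)|^2\gamma_\nu^b<\infty,\qquad k=1,\dots,p. \tag{3.1}
$$
*Suppose also that $h\to0$, that $hV(K_{z_0},K_{z_0})\to\sigma_{z_0}^2$, and that*
$$
r_n=o(h),\qquad C_\ell\, n^{1/2}r_n^2=o(h^{1/2}),\qquad n^{1/2}h^{m(1+b)}=o(1). \tag{3.2}
$$
*Then*
$$
\begin{pmatrix}\sqrt n\,(\widehat\theta-\theta_0)\\ \sqrt{nh}\,\{\widehat g(z_0)-g_0(z_0)+(W_\lambda g_0)(z_0)\}\end{pmatrix}
\xrightarrow{d}N(0,\Psi),\qquad
\Psi=\begin{pmatrix}\Omega^{-1}&0\\0&\sigma_{z_0}^2\end{pmatrix}. \tag{3.3}
$$
*If in addition $\sqrt{nh}\,(W_\lambda g_0)(z_0)\to-b_{z_0}$, then*
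$$
\begin{pmatrix}\sqrt n\,(\widehat\theta-\theta_0)\\ \sqrt{nh}\,\{\widehat g(z_0)-g_0(z_0)\}\end{pmatrix}
\xrightarrow{d}N\left(\begin{pmatrix}0\\b_{z_0}\end{pmatrix},\Psi\right). \tag{3.4}
$$

The first two conditions in (3.2) make the remainder in (2.4) of order $o_P(n^{-1/2})$. The third removes the bias of $\widehat\theta$.

**Remark 3.1.** Theorem 3.1 contains Theorem 3.1 of [5]. That theorem has the same conclusions. It assumes $b>1/(2m)$, and in place of the first two conditions in (3.2) it assumes $nh^2\to\infty$ and $a_n\log n=o(n^{-1/2}h^{1/2})$, where
$$
a_n=n^{-1/2}r_nh^{-(6m-1)/(4m)}(\log\log n)^{1/2}+C_\ell h^{-1/2}\{(nh)^{-1}+h^{2m}\}/\log n .
$$
The first summand forces $r_n=o(h^{2-1/(4m)})$, and hence $r_n=o(h)$. The second forces $C_\ell n^{1/2}r_n^2=o(h)$. Thus (3.2) holds.

**Remark 3.2.** The preliminary limit in [5, Theorem A.1] has off-diagonal covariance terms, built from the limits of $h^{1/2}A(z_0)$ and $h^{1/2}(W_\lambda A)(z_0)$. Both limits are always zero. Indeed, the proof of Lemma A.2(i) below uses only the square integrability of $G$. It applies equally to $W_\lambda A$, whose Fourier coefficients are those of $A$ multiplied by $\lambda\gamma_\nu/(1+\lambda\gamma_\nu)\le1$. So (3.1) is needed for the centering and not for the independence.

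## 4. Joint hypothesis testing

Consider $H_0:M\theta+Qg(z_0)=\alpha$, where $N=(M,Q)$ is a $k\times(p+1)$ matrix of rank $k$. Let $\widehat f^{H_0}$ maximize $\ell_{n,\lambda}$ under this constraint, and put $\mathrm{LRT}=\ell_{n,\lambda}(\widehat f^{H_0})-\ell_{n,\lambda}(\widehat f)$. Define
$$
\Lambda=\begin{pmatrix}\Omega_\lambda^{-1/2}&-\Omega_\lambda^{-1/2}A(z_0)\\0&K(z_0,z_0)^{1/2}\end{pmatrix},\qquad
\Phi_\lambda=\Lambda N^T(N\Lambda^T\Lambda N^T)^{-1}N\Lambda^T .
$$
Thus $\Phi_\lambda$ is the orthogonal projection onto the range of $\Lambda N^T$.

**Theorem 4.1 (Joint local testing).** *Assume the conditions for (3.3), with $\sigma_{z_0}^2>0$. Suppose that $\Phi_\lambda\to\Phi_0$ and*
$$
\frac{V(K_{z_0},K_{z_0})}{K(z_0,z_0)}\to c_0\in(0,1],\qquad
\frac{\sqrt n\,(W_\lambda g_0)(z_0)}{K(z_0,z_0)^{1/2}}\to c_{z_0}.
$$
*Then, under $H_0$:*

1. $\|\widehat f-\widehat f^{H_0}\|=O_P(n^{-1/2})$;
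2. $-2n\,\mathrm{LRT}=n\|\widehat f-\widehat f^{H_0}\|^2+o_P(1)$;
3. $-2n\,\mathrm{LRT}\xrightarrow{d}\upsilon^T\Phi_0\upsilon$, *where* $\upsilon\sim N\big((0^T,c_{z_0})^T,\operatorname{diag}(I_p,c_0)\big)$.

The matrix called $M_K$ in [5] multiplies out to $N\Lambda^T\Lambda N^T$, so $\Phi_\lambda$ is the same matrix as there. By Remark 3.1, Theorem 4.1 contains [5, Theorem 4.4]. When $N=I_{p+1}$ and $c_{z_0}=0$, the limit is $\chi_p^2+c_0\chi_1^2$ with independent summands.

## 5. Examples

Take $m=2$, $b=1$ and $h=n^{-\tau}$. In each model we compare the values of $\tau$ allowed by the rate conditions, the other hypotheses being assumed.

**Example 5.1 (Partial smoothing spline).** With Gaussian errors, $\ell$ is quadratic and $C_\ell=0$. Condition (3.2) holds for $1/8<\tau<1/3$. The conditions of [5] hold for $1/8<\tau<4/19$.

**Example 5.2 (Logistic regression).** Here $\ell(y;a)=ya-\log(1+e^a)$ has bounded derivatives, and $C_\ell>0$. Condition (3.2) holds for $1/7<\tau<1/3$. The conditions of [5] hold for $1/6<\tau<4/19$.

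## 6. Future work

The condition $r_n=o(h)$ excludes $m=1$, as do the conditions of [5]. Covering that case would require a finer bound on the remainder along the directions $v_{t,s}$. The argument also needs a Hessian, so it does not apply to nonsmooth criteria such as the one in [3].

## Appendix

Besides elementary Hilbert space theory, we use the Cramér–Wold device and the Lindeberg–Feller theorem [14, Chapter 2]. We also use the fact that a continuous concave function attains its maximum on a nonempty closed bounded convex subset of a Hilbert space [1, Corollary 3.23].

### A.1. Proofs of Lemma 2.1 and Proposition 2.2

*Proof of Lemma 2.1.* By A2, the functions $h_\nu/(1+\lambda\gamma_\nu)^{1/2}$ form an orthonormal basis of $H^m$. Comparison with an integral gives
$$
K(z,z)=\sum_\nu\frac{h_\nu(z)^2}{1+\lambda\gamma_\nu}\le C\sum_\nu\frac1{1+(h\nu)^{2m}}\le\frac Ch .
$$
By (2.1) and A3, $|\theta|\le C\|f\|$. Since $I$ and $X$ are bounded, $\|(\theta,0)\|\le C|\theta|$, while $\|(0,g)\|=\|g\|_1$. The triangle inequality now shows that $\|f\|$ is equivalent to $|\theta|+\|g\|_1$, with constants free of $\lambda$. Hence $\mathcal H$ is a separable Hilbert space, and
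$$
|f(x,z)|\le\sqrt p\,|\theta|+K(z,z)^{1/2}\|g\|_1\le Ch^{-1/2}\|f\|.\qquad\square
$$

*Proof of Proposition 2.2.* By (2.1) and the definition of $A$,
$$
\langle f,(0,K_{z_0})\rangle=V(G^T\theta,K_{z_0})+\langle g,K_{z_0}\rangle_1=A(z_0)^T\theta+g(z_0),
$$
$$
\langle f,(t,-t^TA)\rangle=\theta^T\Omega t+\theta^T\Sigma_\lambda t+t^T\{V(G,g)-\langle A,g\rangle_1\}=t^T\Omega_\lambda\theta .
$$
This proves (2.2). Taking $f=v_{t,s}$ gives the norm. $\square$

### A.2. Proof of Theorem 2.3

Let $(\varphi_j)$ be an orthonormal basis of $\mathcal H$. The sum $\sum_j\varphi_j(u)^2$ is the squared norm of evaluation at $u$, so by Lemma 2.1
$$
\sum_j\varphi_j(u)^2\le\kappa^2\qquad\text{for all }u. \tag{A.1}
$$

**Lemma A.1.** *For a square integrable variable $\omega=\omega(T)$, put*
$$
\Delta(\omega)=\sup_{\|f\|,\|v\|\le1}|(P_n-P)(\omega fv)| .
$$
*Then $E\Delta(\omega)^2\le\kappa^4E\omega^2/n$. In particular, $\Delta(\omega)=O_P(n^{-1/2}h^{-1})$.*

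*Proof.* Expand $f$ and $v$ in the basis; the expansions converge uniformly by Lemma 2.1. The Cauchy–Schwarz inequality gives $\Delta(\omega)^2\le\sum_{j,k}\{(P_n-P)(\omega\varphi_j\varphi_k)\}^2$. Therefore
$$
E\Delta(\omega)^2\le\frac1n\sum_{j,k}P(\omega^2\varphi_j^2\varphi_k^2)\le\frac{\kappa^4E\omega^2}n.\qquad\square
$$

*Proof of Theorem 2.3.* **The gradient.** The functional $v\mapsto P_n(\epsilon v)$ has squared norm $\sum_j\{P_n(\epsilon\varphi_j)\}^2$. By A1(c) and (A.1), the mean of this sum is at most $\kappa^2E\epsilon^2/n$. The functional $(t,w)\mapsto\lambda J(g_0,w)$ has norm at most $\{\lambda J(g_0,g_0)\}^{1/2}=O(h^m)$. By (2.3),
$$
\rho:=2\|S\|+r_n=O_P(r_n),\qquad\text{and so}\qquad\kappa\rho=O_P(h^{-1/2}r_n)=o_P(1).
$$

**The Hessian.** Let $\mathbb B=\{\delta\in\mathcal H:\|\delta\|\le\rho\}$. Every $\delta\in\mathbb B$ has $\|\delta\|_{\sup}\le\kappa\rho$. Hence, with probability tending to one, all functions in $f_0+\mathbb B$ take their values in $\mathcal I$. On this event the mean value theorem gives
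$$
|\ell''(Y;f_0(U)+\delta(U))+\omega_0|\le\kappa\rho L,\qquad\delta\in\mathbb B .
$$
By A1, $P_n(Lf^2)\le\{C_2C_\ell+\Delta(L)\}\|f\|^2$. Also $\langle f,v\rangle=P(\omega_0fv)+\lambda J(g,w)$. Using Cauchy–Schwarz, we obtain for all $\delta\in\mathbb B$ and $f,v\in\mathcal H$
$$
\big|D^2\ell_{n,\lambda}(f_0+\delta)[f,v]+\langle f,v\rangle\big|
\le|(P_n-P)(\omega_0fv)|+\kappa\rho\,P_n(L|fv|)\le\eta\|f\|\|v\|, \tag{A.2}
$$
where, by Lemma A.1,
$$
\eta:=\Delta(\omega_0)+\kappa\rho\{C_2C_\ell+\Delta(L)\}=O_P\big(n^{-1/2}h^{-1}+C_\ell h^{-1/2}r_n\big)=o_P(1).
$$
Integrating (A.2) along the segment from $0$ to $\delta$ gives
$$
\|\nabla\ell_{n,\lambda}(f_0+\delta)-S+\delta\|\le\eta\|\delta\|,\qquad\delta\in\mathbb B. \tag{A.3}
$$

**The maximizer.** Suppose further that $\eta\le1/2$, which holds with probability tending to one. If $\|\delta\|=\rho$, then (A.3) yields
$$
\langle\nabla\ell_{n,\lambda}(f_0+\delta),\delta\rangle\le\|S\|\rho-\rho^2/2<0 .
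$$
The maximum of $\ell_{n,\lambda}$ over $f_0+(\mathbb B\cap\mathcal M)$ is therefore attained at a point $f_0+\widehat\delta$ with $\|\widehat\delta\|<\rho$. By concavity this point is a maximizer over all of $f_0+\mathcal M$. It is the only one, because the maximizers form a convex set and (A.2) makes $\ell_{n,\lambda}$ strictly concave on $f_0+\mathbb B$.

Finally, $\Pi\nabla\ell_{n,\lambda}(f_0+\widehat\delta)=0$ and $\Pi\widehat\delta=\widehat\delta$. So (A.3) gives $\|\widehat\delta-\Pi S\|\le\eta\rho$, which is (2.4). $\square$

### A.3. Proof of Theorem 3.1

**Lemma A.2.** *As $h\to0$:*

(i) $h^{1/2}A(z_0)\to0$;

(ii) *under (3.1), the quantities $\Sigma_\lambda$, $V(G_k-A_k,G_k-A_k)$ and $\lambda J(A_k,A_k)$ are all $O(\lambda^b)$.*

*Proof.* Since $H^m$ is dense in $L_2(P_Z)$, the $h_\nu$ form a $V$-orthonormal basis of that space. Put $\beta_\nu=V(G,h_\nu)\in\mathbb R^p$, so that $\sum_\nu|\beta_\nu|^2<\infty$. The definition of $A$ gives $A=\sum_\nu\beta_\nu h_\nu/(1+\lambda\gamma_\nu)$.

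(i) For any fixed $q$, Cauchy–Schwarz gives
$$
|A(z_0)|\le C\sum_{\nu<q}|\beta_\nu|+K(z_0,z_0)^{1/2}\Big(\sum_{\nu\ge q}|\beta_\nu|^2\Big)^{1/2}.
$$
Multiply by $h^{1/2}$ and use $hK(z_0,z_0)\le C$. Then let $h\to0$, and afterwards $q\to\infty$.

(ii) By Parseval's identity and the inequality $x/(1+x)\le x^b$ for $x\ge0$,
$$
\Sigma_\lambda=\sum_\nu\frac{\lambda\gamma_\nu}{1+\lambda\gamma_\nu}\,\beta_\nu\beta_\nu^T=O(\lambda^b).
$$
Since $V(G_k,A_k)=\|A_k\|_1^2$, we have $V(G_k-A_k,G_k-A_k)+\lambda J(A_k,A_k)=(\Sigma_\lambda)_{kk}$. Both terms on the left are nonnegative. $\square$

*Proof of Theorem 3.1.* By (3.2), $nh^2\to\infty$, and Theorem 2.3 gives $\|\widehat f-f_0-S\|=o_P(n^{-1/2})$. Define
$$
\xi_n=\sqrt n\,\Omega_\lambda(\widehat\theta-\theta_0),\qquad
\zeta_n=\sqrt{nh}\,\big\{A(z_0)^T(\widehat\theta-\theta_0)+\widehat g(z_0)-g_0(z_0)+(W_\lambda g_0)(z_0)\big\}.
$$
Fix $(t,s)\in\mathbb R^{p+1}$ and let $v=v_{t,\,s\sqrt h}$. Then $\|v\|^2=t^T\Omega_\lambda t+s^2hK(z_0,z_0)=O(1)$. By (2.2) and (2.3),
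$$
\begin{aligned}
t^T\xi_n+s\zeta_n&=\sqrt n\,\langle\widehat f-f_0,v\rangle+s\sqrt{nh}\,\lambda J(g_0,K_{z_0})\\
&=\sqrt n\,P_n(\epsilon v)+\sqrt n\,\lambda J(g_0,t^TA)+o_P(1).
\end{aligned}
$$
By Cauchy–Schwarz and Lemma A.2(ii), the middle term is $O(n^{1/2}\lambda^{(1+b)/2})=O(n^{1/2}h^{m(1+b)})$, which tends to zero.

The variable $\epsilon v$ has mean zero. By A1(c), (2.1) and Lemma A.2(ii), its variance is
$$
P(Iv^2)=t^T\Omega t+V(\psi,\psi)\longrightarrow t^T\Omega t+s^2\sigma_{z_0}^2,
\qquad \psi=t^T(G-A)+s\sqrt h\,K_{z_0}.
$$
The absence of a term in $st$ is the asymptotic independence. Lyapunov's condition holds because
$$
n^{-1}P(\epsilon^4v^4)\le n^{-1}\kappa^4\|v\|^4E\epsilon^4=O\{(nh^2)^{-1}\}\to0 .
$$
(If the limiting variance is zero, Chebyshev's inequality suffices.) The central limit theorem and the Cramér–Wold device give
$$
(\xi_n^T,\zeta_n)^T\xrightarrow{d}N\big(0,\operatorname{diag}(\Omega,\sigma_{z_0}^2)\big). \tag{A.4}
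$$
By Lemma A.2, $\Omega_\lambda\to\Omega$ and $h^{1/2}A(z_0)\to0$. Hence $\sqrt n(\widehat\theta-\theta_0)=\Omega^{-1}\xi_n+o_P(1)$, and the second component in (3.3) equals $\zeta_n+o_P(1)$. This proves (3.3), and (3.4) follows by Slutsky's lemma. $\square$

### A.4. Proof of Theorem 4.1

Let $\mathcal M=\{(\theta,g):M\theta+Qg(z_0)=0\}$. Under $H_0$ the constraint set is $f_0+\mathcal M$. Applying Theorem 2.3 to $\mathcal H$ and to $\mathcal M$ gives, in norm,
$$
\widehat f-\widehat f^{H_0}=(\mathrm{id}-\Pi)(\widehat f-f_0)+o_P(n^{-1/2}). \tag{A.5}
$$

For $c=(c_1,c_2)\in\mathbb R^p\times\mathbb R$, let $e(c)=v_{t,s}$ with $t=\Omega_\lambda^{-1/2}c_1$ and $s=c_2/K(z_0,z_0)^{1/2}$. By Proposition 2.2, $e$ is a linear isometry from $\mathbb R^{p+1}$ into $\mathcal H$, and
$$
\langle f,e(\Lambda y)\rangle=(\theta^T,g(z_0))\,y,\qquad y\in\mathbb R^{p+1}.
$$
Thus $\mathcal M^\perp$ is the image under $e$ of the range of $\Lambda N^T$. Again by (2.2), $\sqrt n\,\langle\widehat f-f_0,e(c)\rangle=c^T\upsilon_n$, where
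$$
\upsilon_n=\begin{pmatrix}\Omega_\lambda^{-1/2}\xi_n\\ \{\zeta_n-\sqrt{nh}\,(W_\lambda g_0)(z_0)\}\big/\{hK(z_0,z_0)\}^{1/2}\end{pmatrix}.
$$
It follows that $n\|(\mathrm{id}-\Pi)(\widehat f-f_0)\|^2=\upsilon_n^T\Phi_\lambda\upsilon_n$. Since $hK(z_0,z_0)\to\sigma_{z_0}^2/c_0$, (A.4) shows that $\upsilon_n\xrightarrow{d}-\upsilon$. Together with (A.5), this gives
$$
n\|\widehat f-\widehat f^{H_0}\|^2\xrightarrow{d}\upsilon^T\Phi_0\upsilon ,
$$
and in particular assertion 1.

With probability tending to one, both estimators lie in the convex set $f_0+\mathbb B$, and the gradient vanishes at $\widehat f$. Taylor's formula at $\widehat f$ and (A.2) then yield
$$
\big|-2\,\mathrm{LRT}-\|\widehat f-\widehat f^{H_0}\|^2\big|\le\eta\,\|\widehat f-\widehat f^{H_0}\|^2=o_P(n^{-1}).
$$
This proves assertions 2 and 3. $\square$

## References

[1] Brezis, H. (2011). *Functional Analysis, Sobolev Spaces and Partial Differential Equations.* Springer.

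[2] Caponnetto, A. and De Vito, E. (2007). Optimal rates for the regularized least-squares algorithm. *Found. Comput. Math.* **7** 331–368.

[3] Chao, S.-K., Volgushev, S. and Cheng, G. (2017). Quantile processes for semi and nonparametric regression. *Electron. J. Stat.* **11**. arXiv:1604.02130.

[4] Chen, X., Liao, Z. and Sun, Y. (2014). Sieve inference on possibly misspecified semi-nonparametric time series models. *J. Econometrics* **178** 639–658.

[5] Cheng, G. and Shang, Z. (2015). Joint asymptotics for semi-nonparametric regression models with partially linear structure. *Ann. Statist.* **43** 1351–1390. arXiv:1311.2628.

[6] Cox, D. D. and O'Sullivan, F. (1990). Asymptotic analysis of penalized likelihood and related estimators. *Ann. Statist.* **18** 1676–1695.

[7] Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. Technical report. arXiv:1107.3806.

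[8] Mammen, E. and van de Geer, S. (1997). Penalized quasi-likelihood estimation in partial linear models. *Ann. Statist.* **25** 1014–1035.

[9] Marteau-Ferey, U., Ostrovskii, D., Bach, F. and Rudi, A. (2019). Beyond least-squares: fast rates for regularized empirical risk minimization through self-concordance. arXiv:1902.03046.

[10] Shang, Z. and Cheng, G. (2013). Local and global asymptotic inference in smoothing spline models. *Ann. Statist.* **41** 2608–2638.

[11] Shen, X. (1997). On methods of sieves and penalization. *Ann. Statist.* **25** 2555–2591.

[12] Smale, S. and Zhou, D.-X. (2007). Learning theory estimates via integral operators and their approximations. *Constr. Approx.* **26** 153–172.

[13] Spokoiny, V. (2017). Penalized maximum likelihood estimation and effective dimension. *Ann. Inst. Henri Poincaré Probab. Stat.* **53** 389–429.

[14] van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge University Press.

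[15] Tuo, R. and Zou, L. (2024). Asymptotic theory for linear functionals of kernel ridge regression. arXiv:2403.04248.

[16] Zhao, T., Cheng, G. and Liu, H. (2016). A partially linear framework for massive heterogeneous data. *Ann. Statist.* **44** 1400–1437.
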